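\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, algorithmic, hyperref}
\usepackage{mathpazo}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{algorithm}[subsection]{Algorithm}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\TP}{\mathbb{TP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\val}{val}

\title{Covering convex hulls by apartments in the affine building of $SL_d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhang's theorem that the convex hull of $s$ vertices in the affine building of $SL_d(K)$ is covered by a computable list of at most $(d!)^{s-2}$ apartments. The proof splits off one basis vector at a time and lowers the bound to $(s-1)^{d-1}$. For three vertices, a pruned form of the same algorithm needs at most $\binom d2+1$ apartments.
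\end{abstract}

\maketitle

\section{Introduction}

The affine building $\mathcal B_d$ of $SL_d$ over a discretely valued field $K$ records the relative positions of lattices in $K^d$. Intersecting lattices leads to a notion of convex hull in $\mathcal B_d$, which goes back to Faltings \cite{F} and plays a role in the theory of Mustafin varieties \cite{CHSW}. Joswig, Sturmfels, and Yu \cite{JSY} showed that such a hull can be read off as a tropical polytope once a membrane containing it is known. Their search for the membrane visits every vertex of the hull. Zhang \cite[Theorem 4.2]{Z} removed this dependence on the size of the hull: given $s$ lattices, one can compute at most $(d!)^{s-2}$ apartments covering their convex hull, in a number of steps bounded in terms of $d$ and $s$. By a second argument he obtained the bound $2^d$ for $s=3$ \cite[Theorem 5.2]{Z}, and hence $2^d(d!)^{s-3}$ for $s\geq3$.

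We prove all of these statements at once, using a different algorithm which returns $(s-1)^{d-1}$ apartments. Zhang's argument is an induction on $s$. It constructs a common apartment for two lattices, compares runs of that construction on rescaled inputs, and then covers the hull of a vertex and a whole apartment. Ours is an induction on the rank. One of $s-1$ fixed vectors splits off from every lattice in the hull, and what remains is the same problem in rank one less. The proof uses no results about buildings, not even the existence of a common apartment for two vertices.

Two ingredients are borrowed. Splitting along an entry of least valuation is the classical way to diagonalize two lattices or norms simultaneously; see \cite[Section 1]{GI} and \cite[Section 6.9]{AB}. The idea that rescaling affects an elimination only through the choice of pivots, so that all outcomes can be listed, is Zhang's \cite[Lemmas 3.5 and 3.7]{Z}. What we add is to eliminate against all the lattices together, branching only on which lattice supplies the pivot.

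Section \ref{prelim} fixes notation, and Section \ref{splitting} contains the one lemma we need. The algorithm and the main theorem are in Section \ref{covering}, along with the resulting bounds for tropical polytopes. Section \ref{triangles}, on which nothing else depends, improves the count for three lattices from exponential to quadratic.

\section{Preliminaries}
\label{prelim}

\subsection{Convex hulls}

Throughout, $K$ is a field with a discrete valuation $\val$, valuation ring $R$, and uniformizer $\pi$, and $d,s\geq2$ are integers. For a matrix $B$ over $K$, let $\gen B$ be the $R$-module generated by its columns. A \emph{lattice} is a module $\gen A$ with $A\in GL_d(K)$. The vertices of $\mathcal B_d$ are the classes $[\Lambda]$ of lattices up to scaling by $K^*$. Two vertices are adjacent if they have representatives with $\pi\Lambda\subsetneq\Lambda'\subsetneq\Lambda$, and the simplices are the sets of pairwise adjacent vertices.

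\begin{definition}
For a $d\times n$ matrix $M=(w_1,\dots,w_n)$ of rank $d$, the classes of the lattices $\sum_j R\pi^{m_j}w_j$ with $m_j\in\Z$ form the \emph{membrane} $[M]$. An \emph{apartment} is a membrane with $n=d$.
\end{definition}

\begin{definition}
A set of vertices is \emph{convex} if it contains $[\Lambda\cap\Lambda']$ for all lattices $\Lambda,\Lambda'$ whose classes it contains. The \emph{convex hull} $\conv(\Lambda_1,\dots,\Lambda_s)$ is the intersection of all convex sets containing $[\Lambda_1],\dots,[\Lambda_s]$.
\end{definition}

Fix matrices $M_1,\dots,M_s\in GL_d(K)$ and put $\Lambda_i=\gen{M_i}$. Thus $x\in\pi^m\Lambda_i$ if and only if all entries of $M_i^{-1}x$ have valuation at least $m$. The family of lattices $\pi^{a_1}\Lambda_1\cap\dots\cap\pi^{a_s}\Lambda_s$ with $a_i\in\Z$ is closed under scaling and intersection. It includes each $\Lambda_i$, as we see by making the other exponents very negative. Its classes therefore form the convex hull. Scaling so that $a_1=0$ gives
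\begin{equation}
\label{hull}
\conv(\Lambda_1,\dots,\Lambda_s)=\bigl\{[\Lambda_1\cap\Lambda(a)]:a\in\Z^{s-1}\bigr\},
\quad\text{where }\ \Lambda(a)=\pi^{a_2}\Lambda_2\cap\dots\cap\pi^{a_s}\Lambda_s.
\end{equation}

\subsection{Tropical polytopes}

The material in this subsection enters only in Corollary \ref{dimension}. Write $\TP^{n-1}=\mathbb R^n/\mathbb R(1,\dots,1)$. The \emph{tropical polytope} spanned by finitely many points of $\TP^{n-1}$ consists of the coordinatewise minima of their representatives. If the points are integral, it has a \emph{standard triangulation}: the flag complex on its integral points in which two points are adjacent when they have representatives differing by a $0/1$ vector. The rows and the columns of a real matrix span isomorphic tropical polytopes \cite[Theorem 23]{DS}.

\begin{theorem}[{\cite[Theorem 4.15]{KT}, \cite[Lemma 21 and Proposition 22]{JSY}}]
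\label{tropical}
Let $M=(w_1,\dots,w_n)$ have rank $d$ and nonzero columns, and suppose that $[M]$ contains $\conv(\Lambda_1,\dots,\Lambda_s)$. Let $P$ be the $s\times n$ matrix in which $P_{ij}$ is the least valuation of an entry of $M_i^{-1}w_j$. Then the subcomplex of $\mathcal B_d$ induced on $\conv(\Lambda_1,\dots,\Lambda_s)$ is isomorphic to the standard triangulation of the tropical polytope spanned by the rows of $P$.
\end{theorem}

\section{Splitting off a basis vector}
\label{splitting}

In this section $B$ is a $d\times r$ matrix with $r\geq2$ linearly independent columns. We attach to $B$ one elimination step for each of the lattices $\Lambda_2,\dots,\Lambda_s$.

\begin{definition}
\label{pivot}
For $i\in\{2,\dots,s\}$, choose an entry of $M_i^{-1}B$ of least valuation, with ties settled by any fixed rule, and call that valuation $c_i$. The entry equals $f_i(v_i)$, where $v_i$ is a column of $B$ and the linear form $f_i$ is a row of $M_i^{-1}$. Let $B_i$ be the $d\times(r-1)$ matrix with columns
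\[
w-\frac{f_i(w)}{f_i(v_i)}\,v_i,\qquad w\text{ a column of $B$ other than }v_i.
\]
We call the passage from $B$ to $(v_i,B_i)$ the \emph{$i$th pivot step}.
\end{definition}

By the minimality of $c_i$, the entries of $\pi^{-c_i}M_i^{-1}B$ and the quotients $f_i(w)/f_i(v_i)$ lie in $R$. Hence
\begin{equation}
\label{facts}
\gen B\subseteq\pi^{c_i}\Lambda_i,\qquad \gen B=Rv_i\oplus\gen{B_i},\qquad f_i(\gen{B_i})=0.
\end{equation}
The pivot steps make no reference to the exponents $a$, yet one of them suits any given $a$.

\begin{lemma}
\label{split}
Let $a\in\Z^{s-1}$. Choose $i\in\{2,\dots,s\}$ maximizing $a_i-c_i$, and put $m=\max(0,a_i-c_i)$. Then
\[
\gen B\cap\Lambda(a)=R\pi^mv_i\oplus\bigl(\gen{B_i}\cap\Lambda(a)\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{facts} the sum is direct, and $\pi^mv_i\in\pi^{m+c_j}\Lambda_j\subseteq\pi^{a_j}\Lambda_j$ for all $j\geq2$. Since $m\geq0$, we get $\pi^mv_i\in\gen B\cap\Lambda(a)$, so the left side contains the right.

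Conversely, write $x\in\gen B\cap\Lambda(a)$ as $x=\lambda v_i+y$ with $\lambda\in R$ and $y\in\gen{B_i}$. Because $x\in\pi^{a_i}\Lambda_i$ and $f_i(y)=0$, we have $a_i\leq\val f_i(x)=\val\lambda+c_i$. Thus $\val\lambda\geq m$. It follows that $\lambda v_i\in R\pi^mv_i\subseteq\Lambda(a)$, and then $y=x-\lambda v_i\in\Lambda(a)$ too.
\end{proof}

\section{Constructing the apartments}
\label{covering}

To treat every $a$ simultaneously, we carry out all $s-1$ pivot steps and recurse. The matrices $M_2,\dots,M_s$ stay fixed during the recursion.

\begin{algorithm}[Bases from repeated pivoting]
\label{cover}
\leavevmode
\begin{algorithmic}[1]
\REQUIRE A $d\times r$ matrix $B$ with linearly independent columns
\ENSURE A list of bases of $\gen B$
\IF{$r=1$}
  \RETURN the list whose only member is $B$
\ENDIF
\STATE $L\gets$ the empty list
\FORALL{$i\in\{2,\dots,s\}$}
  \STATE $(v_i,B_i)\gets$ the result of the $i$th pivot step on $B$
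  \STATE append $(v_i,A)$ to $L$ for each $A$ returned by Algorithm \ref{cover} on input $B_i$
\ENDFOR
\RETURN $L$
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{main}
On input $B=M_1$, Algorithm \ref{cover} returns a list $L$ of bases of $\Lambda_1$ such that every class in $\conv(\Lambda_1,\dots,\Lambda_s)$ lies in an apartment $[A]$ with $A\in L$. The length of $L$ is
\[
(s-1)^{d-1}\leq(d!)^{s-2}.
\]
\end{theorem}

\begin{proof}
On an input $B$ with $r$ columns the algorithm returns $(s-1)^{r-1}$ matrices, and by \eqref{facts} and induction each is a basis of $\gen B$. We claim that for every $a\in\Z^{s-1}$ one of these bases $(x_1,\dots,x_r)$ satisfies
\[
\gen B\cap\Lambda(a)=R\pi^{m_1}x_1\oplus\dots\oplus R\pi^{m_r}x_r\qquad\text{for some }m_1,\dots,m_r\in\Z.
\]
If $r=1$, the left side is a nonzero submodule of $Rx_1$, so it has this form. If $r>1$, apply Lemma \ref{split} to $B$ and then the inductive hypothesis to $B_i$. For $B=M_1$, the claim and \eqref{hull} show that the apartments cover the convex hull. Finally, $s-1\leq2^{s-2}$ and $2^{d-1}\leq d!$, so $(s-1)^{d-1}\leq(2^{d-1})^{s-2}\leq(d!)^{s-2}$.
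\end{proof}

\begin{remark}
For $s=2$ the theorem produces a common apartment for two vertices. For $s\geq3$ the last line of the proof also gives $(s-1)^{d-1}\leq2^{d-1}(d!)^{s-3}$. So Theorem \ref{main} contains the refined bounds of \cite[Remark 4.4 and Theorem 5.2]{Z} as well.
\end{remark}

\begin{remark}
\label{cost}
The algorithm performs $\sum_{k=1}^{d-1}(s-1)^k$ pivot steps, each taking $O(d^3)$ field operations, valuations, and comparisons. For $s\geq3$ this is fewer than $2(s-1)^{d-1}$ steps. In particular, the operation count is bounded independently of the entries of the $M_i$, and is polynomial in $s$ when $d$ is fixed.
\end{remark}

The next statement sharpens \cite[Corollaries 4.5--4.7]{Z}.

\begin{corollary}
\label{dimension}
Let $s\geq3$. For some $n<3(s-1)^{d-1}$, the hull $\conv(\Lambda_1,\dots,\Lambda_s)$ is isomorphic to the standard triangulation of a tropical polytope in $\TP^{n-1}$, whose generator corresponding to $\Lambda_1$ is the origin. This polytope is isomorphic to one spanned by $n$ points in $\TP^{s-1}$.
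\end{corollary}

\begin{proof}
Let the columns of $M$ be the $n$ distinct vectors occurring in the bases in $L$. Each is either the vector $v_i$ of a pivot step or the last vector of a basis, so $n<3(s-1)^{d-1}$ by Remark \ref{cost}. Giving large exponents to the columns outside $A$ shows that $[A]\subseteq[M]$ for each $A\in L$. Thus $[M]$ contains the hull, and Theorem \ref{tropical} applies. The first row of $P$ is zero because each column of $M$ belongs to a basis of $\Lambda_1$. The columns of $P$ span the polytope in $\TP^{s-1}$.
\end{proof}

\begin{example}
\label{ex}
We run the algorithm on the triangle of \cite[Examples 2.10 and 2.20]{Z}. Here $K=\mathbb Q_5$, the matrix $M_1=(e_1,e_2,e_3)$ is the identity, and
\[
M_2^{-1}=\begin{pmatrix}1&0&0\\0&5&0\\0&0&125\end{pmatrix},\qquad
M_3^{-1}=\begin{pmatrix}1/5&-5&-125\\0&1/25&-1/5\\0&0&5\end{pmatrix}.
\]
The two pivot steps on $M_1$ give $v_2=e_1$, $B_2=(e_2,e_3)$ and $v_3=e_2$, $B_3=(e_1,w)$, where $w=5e_2+e_3$. One more round yields the four bases
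\[
(e_1,e_2,e_3),\qquad(e_1,e_2,w),\qquad(e_2,e_1,w),\qquad(e_2,e_1,w+750e_1).
\]
For $M=(e_1,e_2,e_3,w,w+750e_1)$ we find
\[
P=\begin{pmatrix}0&0&0&0&0\\0&1&3&2&2\\-1&-2&-1&1&1\end{pmatrix},
\]
which has the same set of columns as the matrix computed by Zhang.
\end{example}

\section{Pruning for convex triangles}
\label{triangles}

When $s=3$ and $d$ is large, most of the $2^{d-1}$ branches of Algorithm \ref{cover} are never needed. The index in Lemma \ref{split} can be chosen from $t=a_3-a_2$ alone: take $i=2$ if $t\leq c_3-c_2$, and $i=3$ otherwise. As in \cite[Section 5]{Z}, we follow the pivots along this one-parameter family and count their changes with a monotone quantity.

\begin{algorithm}[Pruned pivoting for three lattices]
\label{pruned}
Run Algorithm \ref{cover} on $M_1$, equipping each call with an interval $I$ of integers, initially $\Z$. Pass $\{t\in I:t\leq c_3-c_2\}$ to the branch $i=2$ and the rest of $I$ to the branch $i=3$. Omit any branch whose interval is empty.
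\end{algorithm}

\begin{theorem}
Algorithm \ref{pruned} returns at most $\binom d2+1$ bases of $\Lambda_1$, and their apartments cover $\conv(\Lambda_1,\Lambda_2,\Lambda_3)$.
\end{theorem}

\begin{proof}
The branch followed for a given $a$ in the proof of Theorem \ref{main} is retained, so the apartments still cover the hull. Label the complete branches of the unpruned recursion by words $u\in\{2,3\}^{d-1}$, and let $u(t)$ be the word selected by $a=(a_2,a_3)=(0,t)$. We must count the words $u(t)$ for $t\in\Z$.

A word $u$ determines a basis $x_1,\dots,x_d$ of $\Lambda_1$ and the linear forms $g_1,\dots,g_{d-1}$ used in its successive pivot steps. For $1\leq k\leq d-1$, put
\[
E_k(u,t)=\sum_{l=1}^k\bigl(a_{u_l}-\val g_l(x_l)\bigr).
\]
This is an affine function of $t$. Its slope $n_k(u)$ is the number of $3$'s among $u_1,\dots,u_k$. We claim that
\begin{equation}
\label{greedy}
E_k(u,t)\leq E_k(u(t),t).
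\end{equation}
Let $y_1,\dots,y_d$ be the basis determined by $u(t)$, and let $b_l$ be the $l$th summand of $E_{d-1}(u(t),t)$. Along this branch, step $l$ has $\gen B=Ry_l+\dots+Ry_d$, and $b_l=\max_i(a_i-c_i)$ is the least integer such that $\pi^{b_l}\gen B\subseteq\Lambda(a)$. Setting $b_d=b_{d-1}$, we get $b_1\geq\dots\geq b_d$ and $\pi^{b_j}y_j\in\Lambda(a)$ for all $j$. The forms $\varphi_l=\pi^{-a_{u_l}}g_l$ map $\Lambda(a)$ into $R$, so $\val\varphi_l(y_j)\geq-b_j$. Every $k\times k$ minor of $(\varphi_l(y_j))_{l\leq k,\,j\leq d}$ thus has valuation at least $-(b_1+\dots+b_k)$. The $x_j$ are $R$-linear combinations of the $y_j$, so by the Cauchy--Binet formula the same bound holds for $\det(\varphi_l(x_j))_{l,j\leq k}$. Since $g_l(x_j)=0$ for $j>l$, this determinant has valuation $-E_k(u,t)$, which proves \eqref{greedy}.

For $t<t'$, inequality \eqref{greedy} shows that the affine function $E_k(u(t'),\cdot)-E_k(u(t),\cdot)$ is nonpositive at $t$ and nonnegative at $t'$. Hence $n_k(u(t))\leq n_k(u(t'))$ for every $k$. The numbers $n_1,\dots,n_{d-1}$ determine a word, so their sum strictly increases whenever $u(t)$ changes. That sum is an integer between $0$ and $\binom d2$, so at most $\binom d2+1$ words occur.
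\end{proof}

\begin{example}
In Example \ref{ex} the words $22$, $23$, $32$, and $33$ are selected by $t\leq-3$, $t=-2$, $t=-1$, and $t\geq0$, respectively. The sum $n_1+n_2$ takes the values $0,1,2,3$ in turn, and all $\binom32+1=4$ branches survive.
\end{example}

\end{document}
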